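\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\elesub}{\preccurlyeq}
\newcommand{\elesup}{\succcurlyeq}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Interpolative fusions and externally definable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kruckman, Tran, and Walsberg proved that a family $(T_i)_{i\in I}$ of theories has an interpolative fusion over a common reduct $T_\cap$ if each $T_i$ has pseudo-closures in $T_\cap$ and defines pseudo-denseness. We show that the pseudo-closures need not lie in $T_\cap$: each $T_i$ may take them in its own expansion of $T_\cap$ of finite shattering rank. When $T_\cap$ is NIP, the theory of any expansion by externally definable sets qualifies. Over an o-minimal or $p$-adically closed base, the fusion exists as soon as closures of definable sets are externally definable. For complete theories with archimedean models, no weaker condition on the individual $T_i$ suffices.
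\end{abstract}

\maketitle

\section{Introduction}

\noindent When several structures live on one set and share a reduct, one can ask that they be in general position over that reduct. Kruckman, Tran, and Walsberg~\cite{KTW} made this idea precise and showed that many familiar model companions arise from it. The basic problem is to decide when general position is a first-order property. Their criterion asks that every definable set be dense, in a suitable sense, in a set definable in the shared reduct. We show that externally definable sets serve equally well, and that over subfields of $\mathbb{R}$ and $\mathbb{Q}_p$ nothing more can be allowed.

\medskip\noindent We keep the setting of~\cite{KTW}. The languages $(L_i)_{i\in I}$ have the same sorts and pairwise intersection $L_\cap$. The $L_i$-theories $T_i$ are consistent, need not be complete, and have a common set $T_\cap$ of $L_\cap$-consequences. The unions of the $L_i$ and of the $T_i$ are $L_\cup$ and $T_\cup$, and the reducts of an $L_\cup$-structure $\sM_\cup$ are $\sM_i$ and $\sM_\cap$. Finitely many subsets of $M^x$ are \textbf{separated} if they have $\sM_\cap$-definable supersets with empty intersection. The structure $\sM_\cup$ is \textbf{interpolative} if, for finite $J\subseteq I$, any $\sM_i$-definable sets $X_i$ ($i\in J$) with empty intersection are separated. If the interpolative models of $T_\cup$ form an elementary class, its theory $T^*_\cup$ is the \textbf{interpolative fusion}, and we say that $T^*_\cup$ exists. For model-complete $T_i$, this happens exactly when $T_\cup$ has a model companion~\cite[Theorem 1.1]{KTW}.

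\medskip\noindent An \textbf{ordinal dimension} on a theory $T$ gives each nonempty definable set in each $T$-model an ordinal, and gives $\emptyset$ the value $-\infty$. It must vanish on nonempty finite sets, be invariant under elementary embeddings, and satisfy $\dim(X\cup Y)=\max(\dim X,\dim Y)$. A set $A$ is \textbf{pseudo-dense} in a definable set $Z$ if it meets each nonempty definable subset of $Z$ of dimension $\dim Z$. If also $A\subseteq Z$, then $Z$ is a \textbf{pseudo-closure} of $A$. An expansion $T'$ of $T$ \textbf{has pseudo-closures in $T$} if each definable set in a $T'$-model has a pseudo-closure in the underlying $T$-model. It \textbf{defines pseudo-denseness over $T$} if, for all formulas $\varphi'(x,y)$ of $T'$ and $\varphi(x,z)$ of $T$, a formula of $T'$ in $(y,z)$ expresses that $\varphi'(x,y)$ is pseudo-dense in $\varphi(x,z)$. The main theorem of~\cite{KTW} is the following.

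\begin{fact}[{\cite[Theorem 1.4]{KTW}}]\label{fact:KTW}
If $T_\cap$ carries an ordinal dimension for which every $T_i$ has pseudo-closures in $T_\cap$ and defines pseudo-denseness over $T_\cap$, then $T^*_\cup$ exists.
\end{fact}

\noindent Subsequent work has dealt with properties inherited by the fusion~\cite{KTW2} and with particular constructions~\cite{dE,BG,CEHJR}. As far as we know, Fact~\ref{fact:KTW} is still the most general existence theorem. Yet it does not apply, for any choice of dimension, to real closed fields with a proper convex valuation ring over the base $\RCF$; see Remark~\ref{rem:strict}.

\medskip\noindent To weaken its hypothesis, we measure how far a set is from being definable. Given a structure $\sM$ and any $A\subseteq M^x$, put $A^1=A$ and $A^0=M^x\setminus A$. The \textbf{shattering rank} of $A$ over $\sM$, or just its \textbf{rank}, is the least $n$ such that the $2^{n+1}$ sets
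\[A^{\eps_0}\times\dots\times A^{\eps_n},\qquad \eps_0,\dots,\eps_n\in\{0,1\},\]
have $\sM$-definable supersets with empty intersection. It is infinite if there is no such $n$. The sets of rank $0$ are the definable sets. An expansion $S$ of $T$ has \textbf{finite rank over $T$} if the rank of the set defined by any parameter-free formula of $S$, taken over the underlying $T$-model, is finite and is the same in all $S$-models. The last requirement is automatic for complete $S$.

\begin{thm}\label{thm:main}
Let $\dim$ be an ordinal dimension on $T_\cap$. Suppose that for each $i\in I$ there are a reduct $S_i$ of $T_i$ and an ordinal dimension on $S_i$ such that:
\begin{enumerate}
\item $S_i$ is an expansion of $T_\cap$ of finite rank, and its dimension extends $\dim$;
\item $T_i$ has pseudo-closures in $S_i$ and defines pseudo-denseness over $S_i$.
\end{enumerate}
Then $T^*_\cup$ exists.
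\end{thm}

\noindent Fact~\ref{fact:KTW} is the case $S_i=T_\cap$. At the other extreme one can take $S_i=T_i$ and give every nonempty set dimension $0$. Then (2) is automatic, and we get the following.

\begin{cor}\label{cor:NIP}
If each $T_i$ has finite rank over $T_\cap$, then $T^*_\cup$ exists. In particular, $T^*_\cup$ exists if $T_\cap$ is NIP and each $T_i$ is the complete theory of an expansion of a $T_\cap$-model by externally definable sets.
\end{cor}

\noindent We prove Corollary~\ref{cor:NIP} first, in Section~\ref{sec:rank}, and use it to prove Theorem~\ref{thm:main} in Section~\ref{sec:pseudo}.

\medskip\noindent Section~\ref{sec:top} concerns topological bases. For o-minimal or $p$-adically closed $T_\cap$, Fact~\ref{fact:KTW} yields a fusion when closures of $\sM_i$-definable sets are always $\sM_\cap$-definable \cite[Theorem 4.10]{KTW}. We replace ``definable'' by ``externally definable''. Here no intermediate theory and no uniformity assumption is needed.

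\begin{thm}\label{thm:top}
Let $T_\cap$ be a complete o-minimal theory or $\Th(\mathbb{Q}_p)$. Suppose that for all $i\in I$ and $\sM_i\models T_i$, the closure of every $\sM_i$-definable set is externally definable in $\sM_\cap$. Then $T^*_\cup$ exists.
\end{thm}

\begin{example}
The fusion exists in each of the following cases.
\begin{enumerate}
\item The base is Presburger arithmetic and each $T_i$ is a complete theory naming some convex subgroups. Likewise, the base may be a completion of $\mathrm{ACVF}$, with each $T_i$ naming some coarsenings of the valuation.
\item The base is $\RCF$ and each $T_i$ is one of the following: the theory $\RCVF$ of real closed fields with a proper convex valuation ring; the theory of the real algebraic numbers with a predicate for the cut of $\pi$; $\RCVF$ with a generic derivation, which has open core $\RCVF$ by~\cite{CP}; any theory with open core $\RCF$.
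\end{enumerate}
\end{example}

\noindent All of these criteria test the $T_i$ one at a time. A theory that passes any such test has a fusion with a copy of itself, obtained by renaming the symbols outside $L_\cap$. So the best conceivable criterion of this kind would ask for nothing else. Theorem~\ref{thm:top} reaches this limit in the classical case. Call a $T_\cap$-model \textbf{archimedean} if it expands an archimedean ordered group (in the o-minimal case) or has value group $\mathbb{Z}$ (in the $p$-adic case).

\begin{thm}\label{thm:optimal}
Let $T_\cap$ be as in Theorem~\ref{thm:top}, and let $T'$ be the complete theory of an expansion of an archimedean $T_\cap$-model. The following are equivalent:
\begin{enumerate}
\item Two copies of $T'$ have an interpolative fusion over $T_\cap$.
\item In every $T'$-model, closures of definable sets are externally definable in the $L_\cap$-reduct.
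\end{enumerate}
Hence a family of such theories has an interpolative fusion as soon as each member has one with a copy of itself.
\end{thm}

\noindent We do not characterize the existence of $T^*_\cup$ for all families, and Theorem~\ref{thm:main} adds nothing over a stable base, where sets of finite rank are definable. Section~\ref{sec:counter} disproves the natural strengthenings of our results. In particular, the equivalence in Theorem~\ref{thm:optimal} fails without an archimedean model, and its last assertion fails over general bases.

\medskip\noindent The proofs draw on the theory of externally definable sets. Finite rank is a close relative of a condition of Zambella~\cite{Zam}. He proved that a subset $D$ of a saturated model is externally definable if the sets giving expansions elementarily equivalent to the expansion by $D$ form a family of finite VC-dimension. Approximation from inside is the notion of honest definition due to Chernikov and Simon~\cite{CS1,CS2}, and our use of the $(p,q)$-theorem follows theirs. The passage from external to internal separation in Lemma~\ref{lem:trace} is akin to a property studied by Rideau and Simon~\cite{RS}. The main new step is Proposition~\ref{prop:key}.

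\subsection{Conventions and notation}
Definable sets may use parameters, and tuples of variables are finite. Languages $L\subseteq L'$ have the same sorts, $\sM'$ is an $L'$-structure with $L$-reduct $\sM$, and $T'$ is an $L'$-theory whose set of $L$-consequences is $T$. We then call $T$ a reduct of $T'$ and $T'$ an expansion of $T$. A subset of $M^x$ is \textbf{externally definable} in $\sM$ if it has the form $\varphi(\sN,e)\cap M^x$ with $\sM\elesub\sN$ and $e$ in $N$. O-minimal structures are densely ordered without endpoints.

\medskip\noindent A type over $\sM$ is an ultrafilter of $\sM$-definable subsets of some $M^x$. It \textbf{adheres to} a set $A\subseteq M^x$ if all its members meet $A$; in that case it contains every definable superset of $A$. The sets produced by a construction have \textbf{bounded complexity} if they are defined by instances of finitely many formulas of the base language. These formulas may depend on the formulas given as input, but not on the model or the parameters.

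\section{Separation}\label{sec:sep}

\noindent This section collects general facts about interpolative structures. Write $\sM_\cup\sqsubseteq\sN_\cup$ if $\sM_i\elesub\sN_i$ for all $i$. Call a formula \textbf{basic} if it has the form $\exists w\,\psi$, where $\psi$ is a Boolean combination of formulas from the various $L_i$.

\begin{fact}[{\cite[Lemma 2.4 and Theorem 2.7]{KTW}}]\label{fact:basic}
Let $\sM_\cup\models T_\cup$.
\begin{enumerate}
\item A finite family of $\sM_i$-definable sets $X_i$ is separated if and only if $\bigcap_i X_i(\sN_\cup)=\emptyset$ for all $\sN_\cup\sqsupseteq\sM_\cup$.
\item There is an interpolative $\sN_\cup\sqsupseteq\sM_\cup$.
\item If $\sM_\cup$ is interpolative and $\sM_\cup\sqsubseteq\sN_\cup$, then every basic sentence with parameters in $M$ that holds in $\sN_\cup$ holds in $\sM_\cup$.
\item If $T^*_\cup$ exists, then every formula is $T^*_\cup$-equivalent to a basic formula.
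\end{enumerate}
\end{fact}

\noindent Item (4) is the model-completeness of the fusion of the Morleyizations of the $T_i$.

\begin{lem}\label{lem:adhere}
Finitely many sets $X_i\subseteq M^x$ fail to be separated if and only if some type over $\sM_\cap$ adheres to all of them.
\end{lem}

\begin{proof}
Consider the $\sM_\cap$-definable sets that contain at least one $X_i$. They have the finite intersection property exactly when the $X_i$ are not separated. A type contains all of them exactly when it adheres to every $X_i$.
\end{proof}

\noindent An $L_\cup$-structure is interpolative if and only if its reducts to finitely many of the $L_i$ are. In existence proofs we may therefore take $I=\{1,\dots,m\}$ and use induction on $m$. For $m=1$ every model is interpolative. For $m\geq 2$, let $L_+=L_2\cup\dots\cup L_m$, let $\sM_+$ be the $L_+$-reduct of $\sM_\cup$, and let $T^*_+$ be the fusion of $T_2,\dots,T_m$ when it exists.

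\begin{lem}\label{lem:two}
Suppose $T^*_+$ exists and $\sM_\cup\models T_\cup$.
\begin{enumerate}
\item If $\sM_\cup$ is interpolative, then it is also interpolative with respect to the two languages $L_1$ and $L_+$.
\item Suppose $\sM_+\models T^*_+$ and each $X_i$ is $\sM_i$-definable. If $X_1$ and $X_2\cap\dots\cap X_m$ are separated, then $X_1,\dots,X_m$ are separated.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $X_1$ be $\sM_1$-definable and $X$ be $\sM_+$-definable, and suppose they are not separated. Fact~\ref{fact:basic}(1), applied to $L_1$ and $L_+$, shows that they meet in some $\sN_\cup$ with $\sM_1\elesub\sN_1$ and $\sM_+\elesub\sN_+$. Both $\sM_+$ and $\sN_+$ satisfy $T^*_+$, so one basic formula defines $X$ in both. By Fact~\ref{fact:basic}(3), $X_1$ meets $X$.

(2) Let $Y$ be $\sM_\cap$-definable, contain $X_2\cap\dots\cap X_m$, and miss $X_1$. The sets $X_i\setminus Y$ for $i\geq2$ have empty intersection, so they are separated by some sets $Y_i$. Then $M^x\setminus Y$, $Y\cup Y_2,\dots,Y\cup Y_m$ separate $X_1,\dots,X_m$.
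\end{proof}

\noindent All our non-existence results come from the next lemma.

\begin{lem}\label{lem:necessary}
Suppose $I=\{1,2\}$ and $T^*_\cup$ exists. Given $L_i$-formulas $\varphi_i(x,y_i)$, there is a finite set $\Theta$ of $L_\cap$-formulas with the following property. If $\sM_\cup\models T_\cup$ and the sets $X_i=\varphi_i(\sM_i,b_i)$ are separated, then in some $\sN_\cup\sqsupseteq\sM_\cup$ an instance of a formula in $\Theta$ contains $X_1(\sN_\cup)$ and misses $X_2(\sN_\cup)$.
\end{lem}

\begin{proof}
In models of $T^*_\cup$, disjoint instances of $\varphi_1$ and $\varphi_2$ are separated by an instance of some $L_\cap$-formula. By compactness finitely many formulas suffice. Now apply Fact~\ref{fact:basic}(1) and (2).
\end{proof}

\section{Expansions of finite rank}\label{sec:rank}

\subsection{Tests and approximations}
Let $A\subseteq M^x$. For $\eps\in 2^n$ write $A^\eps=A^{\eps_0}\times\dots\times A^{\eps_{n-1}}$. An \textbf{$n$-test} for $A$ is a cover $(P_\eps)_{\eps\in2^n}$ of $(M^x)^n$ by $\sM$-definable sets such that $P_\eps\cap A^\eps=\emptyset$ for all $\eps$. There are no $0$-tests, and an $n$-test gives an $(n+1)$-test. Taking complements, we see that $A$ has rank $n$ if and only if it has an $(n+1)$-test and no $n$-test. For example, any initial segment of a linear order has the $2$-test
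\[P_{10}=\{(a,a'):a'\leq a\},\qquad P_{01}=\{(a,a'):a'>a\},\qquad P_{00}=P_{11}=\emptyset.\]

\noindent For $P\subseteq (M^x)^n\times M^x$ and $\bar a\in(M^x)^n$, let $P(\bar a)\subseteq M^x$ be the fiber over $\bar a$. If $(P_\delta)$ is an $(n+1)$-test for $A$ and $\eps\in 2^n$, then
\begin{equation}\label{eq:fibers}
P_{\eps0}(\bar a)\subseteq A\quad\text{and}\quad P_{\eps1}(\bar a)\cap A=\emptyset\qquad\text{for all }\bar a\in A^\eps.
\end{equation}

\noindent An $L$-formula $\theta(x,z)$ \textbf{approximates} $A$ if for each finite $F\subseteq A$ there is $d\in M^z$ with $F\subseteq\theta(\sM,d)\subseteq A$. Approximating formulas for some sets yield, in the obvious way, approximating formulas for their fibers, finite products, and finite intersections. If $\theta$ approximates an $\sM'$-definable set $A$, then compactness gives $\sN'\elesup\sM'$ and $d\in N^z$ with
\begin{equation}\label{eq:honest}
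A\subseteq\theta(\sN,d)\subseteq A(\sN').
\end{equation}
In particular, $A$ is externally definable. The next lemma is a variant of the results of \cite{CS1,Zam}. We prove it because we need to control the formula.

\begin{lem}\label{lem:approx}
Suppose $A$ has rank $n$ and $(P_\delta)$ is an $(n+1)$-test for $A$. Then $A$ is approximated by a formula that depends only on the formulas defining the $P_\delta$.
\end{lem}

\begin{proof}
Let $F\subseteq A$ be finite. Call $\bar a,\bar a'\in(M^x)^n$ equivalent if $P_\delta(\bar a)\cap F=P_\delta(\bar a')\cap F$ for all $\delta$. There are finitely many classes, all definable. If each class missed some $A^\eps$, we would have an $n$-test. So one class contains a tuple $\bar a_\eps\in A^\eps$ for every $\eps\in2^n$. We claim that
\[F\subseteq\bigcup_{\eps\in2^n}P_{\eps0}(\bar a_\eps)\subseteq A.\]
The second inclusion holds by \eqref{eq:fibers}. Let $a\in F$. As the $P_\delta$ form a cover, there are $\eps$ and $j$ such that $a\in P_{\eps j}(\bar a)$ for one, and hence every, $\bar a$ in our class. Taking $\bar a=\bar a_\eps$ and using \eqref{eq:fibers}, we get $j=0$.
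\end{proof}

\begin{rem}\label{rem:uniform}
Let $\varphi(x)$ be an $L'$-formula. A single $L'$-sentence says that given $L$-formulas, with suitable parameters, define an $n$-test for $\varphi(\sM')$. So the rank of $\varphi(\sM')$ depends only on $\Th(\sM')$. Suppose this rank is $n$ in all $T'$-models. By compactness, $\varphi(\sM')$ has an $(n+1)$-test of bounded complexity. By Lemma~\ref{lem:approx}, it is approximated by one of finitely many formulas.
\end{rem}

\begin{lem}\label{lem:NIP}
Suppose $T$ is NIP and $\sM\models T$.
\begin{enumerate}
\item A set externally defined by $\varphi(x,y)$ has a test whose length and defining formulas depend only on $\varphi$.
\item If $\sM'$ expands $\sM$ by externally definable sets, then $\Th(\sM')$ has finite rank over $\Th(\sM)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose $n$ such that the instances of $\varphi$ shatter no $n$ points. Define $P_\eps$ by $\neg\exists y\bigwedge_{k<n}\varphi(x_k,y)^{\eps_k}$, where $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$. For (2), Shelah's theorem~\cite{Sh} says that every $\sM'$-definable set is externally definable in $\sM$. Apply (1) and Remark~\ref{rem:uniform}.
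\end{proof}

\subsection{Existence of the fusion}
To axiomatize interpolative structures, we must bound the complexity of separating sets. The idea is to apply interpolativity in the parameter space of an approximating formula. Given $\theta(x,z)$ and $W\subseteq M^z$, put
\[\theta[W]=\bigcup_{d\in W}\theta(\sM_\cap,d).\]

\begin{prop}\label{prop:key}
Suppose $I=\{1,2\}$ and $\sM_\cup$ is interpolative. Let $X_1,X_2\subseteq M^x$ be disjoint, with $X_i$ definable in $\sM_i$, and let the $L_\cap$-formula $\theta(x,z)$ approximate $X_2$. Let $(P_\delta)$ be an $(n+1)$-test over $\sM_\cap$ for
\[A=\{d\in M^z:\theta(\sM_\cap,d)\cap X_1=\emptyset\},\]
and put $R_\eps=P_{\eps0}\cup P_{\eps1}$ for $\eps\in2^n$. Then one of the following holds:
\begin{enumerate}
\item[(a)] For some $\eps$ and $\bar d$, the set $\theta[P_{\eps0}(\bar d)]$ contains $X_2$ and misses $X_1$.
\item[(b)] There are $\sM_\cap$-definable sets $Y_\eps\supseteq A^\eps$ such that $M^z$ is not covered by finitely many sets $R_\eps(\bar d)$ with $\eps\in2^n$ and $\bar d\in Y_\eps$.
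\end{enumerate}
In case \textup{(b)}, $A$ has an $n$-test.
\end{prop}

\begin{proof}
Let $D=\{d\in M^z:\theta(\sM_\cap,d)\subseteq X_2\}$, so $D\subseteq A$. Call $W\subseteq M^z$ \emph{large} if $\theta[W\cap D]=X_2$.

Every finite cover $W_1,\dots,W_k$ of $M^z$ has a large member. Otherwise, pick $a_j\in X_2\setminus\theta[W_j\cap D]$ for each $j$. As $\theta$ approximates $X_2$, there is $d\in D$ such that $\theta(\sM_\cap,d)$ contains all the $a_j$. This $d$ lies in no $W_j$.

Now put
\[Q_\eps=\{\bar d\in(M^z)^n:R_\eps(\bar d)\text{ is large}\}.\]
The set $Q_\eps$ is $\sM_2$-definable, while $A^\eps$ is $\sM_1$-definable. Suppose some $\bar d$ lies in $Q_\eps\cap A^\eps$. By \eqref{eq:fibers}, $P_{\eps1}(\bar d)$ misses $D$. So $P_{\eps0}(\bar d)$ is large, and $\theta[P_{\eps0}(\bar d)]$ contains $X_2$. By \eqref{eq:fibers} again, $P_{\eps0}(\bar d)\subseteq A$, so $\theta[P_{\eps0}(\bar d)]$ misses $X_1$. This is (a).

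Otherwise $Q_\eps\cap A^\eps=\emptyset$ for all $\eps$. As $\sM_\cup$ is interpolative, there are $\sM_\cap$-definable sets $Y_\eps\supseteq A^\eps$ that miss $Q_\eps$. No set $R_\eps(\bar d)$ with $\bar d\in Y_\eps$ is large, which gives (b).

Finally, assume (b). For any single $\bar d$, the sets $R_\eps(\bar d)$ cover $M^z$. Hence $\bigcap_\eps Y_\eps=\emptyset$, and the complements of the $Y_\eps$ form an $n$-test.
\end{proof}

\noindent Together with Lemma~\ref{lem:NIP}(2), the following theorem proves Corollary~\ref{cor:NIP}.

\begin{thm}\label{thm:finiterank}
If each $T_i$ has finite rank over $T_\cap$, then $T^*_\cup$ exists.
\end{thm}

\begin{proof}
We may assume that $I=\{1,\dots,m\}$ with $m\geq2$ and that $T^*_+$ exists. Fix $L_i$-formulas $\varphi_i(x,y_i)$. Suppose $\sM_\cup\models T_\cup$ is interpolative and the sets $X_i=\varphi_i(\sM_i,b_i)$ have empty intersection. Put $X_+=X_2\cap\dots\cap X_m$. We claim that some $\sM_\cap$-definable set of bounded complexity contains $X_+$ and misses $X_1$.

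By Remark~\ref{rem:uniform}, each $\varphi_i(\sM_i)\subseteq M^x\times M^{y_i}$ is approximated by one of finitely many formulas. So the same is true of $X_+\times\{b_1\}$; let $\theta$ be the formula for this set. By Lemma~\ref{lem:two}(1), Proposition~\ref{prop:key} applies to the languages $L_1,L_+$ and the disjoint sets $\varphi_1(\sM_1)$ and $X_+\times\{b_1\}$. The resulting set $A$ is defined in $\sM_1$, \emph{without parameters}, by one of finitely many formulas. Let $n$ be its rank, and use Remark~\ref{rem:uniform} to choose an $(n+1)$-test of bounded complexity. As $A$ has no $n$-test, case (a) holds. The fiber over $b_1$ of the set in (a) proves the claim.

For each choice of the $\varphi_i$, the claim is expressed by one $L_\cup$-sentence. These sentences and $T_\cup\cup T^*_+$ hold in all interpolative $T_\cup$-models. By Lemma~\ref{lem:two}(2), all their models are interpolative.
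\end{proof}

\section{Pseudo-topological base}\label{sec:pseudo}

\noindent We now pass from the fusion of the $S_i$ to the fusion of the $T_i$. In the first two lemmas, $\dim$ is an ordinal dimension on $T$, and $T'$ has pseudo-closures in $T$ and defines pseudo-denseness over $T$. We fix $\sM'\models T'$ and an $\sM'$-definable set $X\subseteq M^x$. For a type $p$ over $\sM$, let $\dim p$ be the least dimension of a member of $p$.

\begin{lem}\label{lem:generic}
If $p$ adheres to $X$, then $X$ is pseudo-dense in some $Z\in p$ with $\dim Z=\dim p$.
\end{lem}

\begin{proof}
Take $W\in p$ of least dimension, and let $Z$ be a pseudo-closure of $X\cap W$. As $p$ adheres to $X\cap W$, we have $Z\in p$. The set $Z\setminus W$ misses $X\cap W$, so it has smaller dimension than $Z$. Thus $\dim Z=\dim(Z\cap W)=\dim p$.
\end{proof}

\noindent An abstract dimension need not behave well on externally definable sets. The next lemma avoids this difficulty by taking a pseudo-closure in the parameter space.

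\begin{lem}\label{lem:trace}
Suppose $\sM'\elesub\sN'$ and $Y$ is an $\sN$-definable set that misses $X(\sN')$. Then some $\sM$-definable set contains $Y\cap M^x$ and misses $X$.
\end{lem}

\begin{proof}
Write $Y=\theta(\sN,d)$ and put $A=\{c\in M^z:\theta(\sM,c)\cap X=\emptyset\}$. Since $d\in A(\sN')$, the type $q$ of $d$ over $\sM$ adheres to $A$. By Lemma~\ref{lem:generic}, $A$ is pseudo-dense in some $W\in q$ with $\dim W=\dim q$. Put
\[W_a=W\cap\theta(a,\sM)\qquad\text{and}\qquad Y^*=\{a\in M^x:\dim W_a=\dim W\}.\]
If $a\in Y\cap M^x$, then $W_a\in q$, so $a\in Y^*$. If $a\in Y^*$, then $W_a$ meets $A$, so $a\notin X$.

It remains to see that $Y^*$ is $\sM$-definable. We have $\dim W_a<\dim W$ if and only if $W\setminus W_a$ is pseudo-dense in the nonempty set $W$. So one $L'$-formula, in $a$ and the parameters of $W$, expresses this inequality in all $T'$-models. By invariance of $\dim$, the truth value of that formula depends only on the $L$-type of its arguments. By compactness it is $T'$-equivalent to an $L$-formula.
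\end{proof}

\begin{rem}\label{rem:strict}
Let $Z$ be $\sM'$-definable and of finite rank over $\sM$. Apply Lemma~\ref{lem:trace} to the complement of $Z$ and a set $Y$ with $Z\subseteq Y\subseteq Z(\sN')$, as in \eqref{eq:honest}. We find that $Z$ is $\sM$-definable. Thus, as soon as some $T_i$ defines a set of finite positive rank over $T_\cap$, the hypothesis of Fact~\ref{fact:KTW} fails for every ordinal dimension.
\end{rem}

\noindent We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K_i$ be the language of $S_i$, so $L_\cap\subseteq K_i\subseteq L_i$. Write $\dim$ for all the given dimensions. Whenever we say that an $L_i$-definable set is pseudo-dense, we mean this in the sense of $S_i$. By Theorem~\ref{thm:finiterank}, the fusion $S^*_\cup$ of the $S_i$ exists. Consider $T_\cup\cup S^*_\cup$ together with the following scheme:
\begin{itemize}
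\item[$(*)$] If $J\subseteq I$ is finite, $V$ is a nonempty $L_\cap$-definable set, and $X_i$ is $L_i$-definable and pseudo-dense in $V$ for each $i\in J$, then $\bigcap_{i\in J}X_i\neq\emptyset$.
\end{itemize}
The scheme is first-order because $T_i$ defines pseudo-denseness over $S_i$.

An interpolative $T_\cup$-model clearly satisfies $S^*_\cup$. It also satisfies $(*)$. Indeed, if $Y_i\supseteq X_i$ are $L_\cap$-definable, then each $V\setminus Y_i$ has smaller dimension than $V$. So the $Y_i$ have a common point, and the $X_i$ are not separated.

Conversely, let $\sM_\cup$ satisfy the axioms. Let $J$ be finite, and let $X_i\subseteq M^x$ ($i\in J$) be $\sM_i$-definable sets that are not separated. We show that they have a common point.

Call $(p_i)_{i\in J}$ a \emph{witness} over $\sM_\cup$ if each $p_i$ is a $K_i$-type over $M$ adhering to $X_i$, and all the $p_i$ have the same restriction to $L_\cap$. Witnesses exist: take $p$ as in Lemma~\ref{lem:adhere}, extend $p\cup\{X_i\}$ to an ultrafilter on $M^x$, and restrict it to the $K_i$-definable sets. Among all witnesses over all elementary extensions of $\sM_\cup$, choose one for which $(\dim p_i)_{i\in J}$ is lexicographically least. After replacing $\sM_\cup$ by the extension, we may assume that it is a witness over $\sM_\cup$. By Lemma~\ref{lem:generic}, $X_i$ is pseudo-dense in some $Z_i\in p_i$ with $\dim Z_i=\dim p_i$.

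The common restriction of the $p_i$ adheres to every member of every $p_i$. As $\sM_\cup\models S^*_\cup$, Lemma~\ref{lem:adhere} shows that $\bigcup_i p_i$ has the finite intersection property. Extend it to an ultrafilter $\sU$ on $M^x$.

Each $Z_i$ is a fiber of a set of finite rank, so it is approximated by an $L_\cap$-formula. By \eqref{eq:honest}, there are $\sN_\cup\elesup\sM_\cup$ and an $\sN_\cap$-definable set $V$ with
\[\bigcap_{i\in J}Z_i\ \subseteq\ V\ \subseteq\ \bigcap_{i\in J}Z_i(\sN_\cup).\]
Let $q_i$ consist of the $K_i$-definable sets $Y\subseteq N^x$ such that $Y\cap M^x\in\sU$. The $q_i$ are types over $N$ with a common restriction to $L_\cap$, and they contain $V$. Moreover, $q_i$ adheres to $X_i(\sN_\cup)$. For if $Y\in q_i$ missed $X_i(\sN_\cup)$, then Lemma~\ref{lem:trace} would give a $K_i$-definable subset of $M^x$ that lies in $\sU$, hence in $p_i$, and misses $X_i$.

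So $(q_i)_{i\in J}$ is a witness over $\sN_\cup$, and for each $i$,
\[\dim q_i\leq\dim V\leq\dim Z_i(\sN_\cup)=\dim p_i.\]
By minimality these are all equalities. Since pseudo-denseness is definable, $X_i(\sN_\cup)$ is pseudo-dense in $Z_i(\sN_\cup)$, and therefore in $V$. By $(*)$, the $X_i$ have a common point in $\sN_\cup$, and so also in $\sM_\cup$.
\end{proof}

\section{O-minimal or $p$-adically closed base}\label{sec:top}

\noindent In this section $T=T_\cap$ is a complete o-minimal theory or $\Th(\mathbb{Q}_p)$, $\dim$ is $\acl$-dimension, and $\cl$ is topological closure. The theory $T$ is NIP, and $\acl$ has the exchange property.

\medskip\noindent In Theorem~\ref{thm:top}, the external parameter may change from one member of a definable family to the next. We then have no control over the exact rank, on which the proof of Theorem~\ref{thm:finiterank} relied. We make up for this by bounding the complexity of the shorter test in case (b) of Proposition~\ref{prop:key}. We use the following known results.

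\begin{fact}\label{fact:top}\leavevmode
\begin{enumerate}
\item (\cite[Lemma 4.1 and Proposition 4.8]{KTW}) If $V\subseteq Z$ are nonempty definable sets of equal dimension in a $T$-model, then $V$ has nonempty interior in $Z$. Every expansion of $T$ defines pseudo-denseness over $T$.
\item (\cite{SS}; see \cite[Theorem B]{AG} and \cite[Section 5]{AGJ}) In a $T$-model, a definable family of sets with the finite intersection property is contained in the union of finitely many definable types.
\item (\cite{CY}) For each formula $\psi(x,y)$, the sets $\{b:\psi(\sM,b)\in s\}$, where $s$ is a definable type over $\sM\models T$, have bounded complexity.
\item (The $(p,q)$-theorem~\cite{Mat}; see also~\cite{CS2}) For each formula $\psi(x,y)$ there are $k,l\geq1$ with the following property. Let $\sM\models T$, let $B\subseteq M^y$, and let $E\subseteq M^x$ be finite. If any $k$ or fewer of the sets $\psi(\sM,b)$, $b\in B$, have a common point in $E$, then some subset of $E$ of size at most $l$ meets all these sets.
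\end{enumerate}
\end{fact}

\noindent Call an $L'$-formula $\varphi(x,y)$ \textbf{external} if $\varphi(\sM',b)$ is externally definable in $\sM$ for all $\sM'\models T'$ and $b\in M^y$. The proof of the next lemma is the argument for uniform honest definitions in~\cite{CS2}.

\begin{lem}\label{lem:external}
If $\varphi(x,y)$ is external, then there are finitely many $L$-formulas such that every instance of $\varphi$ in every $T'$-model is approximated by one of them.
\end{lem}

\begin{proof}
For each $L$-formula $\theta(x,z)$, take $k_\theta$ and $l_\theta$ from Fact~\ref{fact:top}(4), with $z$ as the object variable. Let $\chi_\theta(y)$ say that every subset of $\varphi(x,y)$ of size at most $k_\theta$ lies in an instance of $\theta$ contained in $\varphi(x,y)$. By Lemmas~\ref{lem:NIP}(1) and~\ref{lem:approx}, every $b$ satisfies some $\chi_\theta$. By compactness, finitely many $\theta$ suffice. If $\chi_\theta(b)$ holds, then Fact~\ref{fact:top}(4) shows that $\bigvee_{j\leq l_\theta}\theta(x,z_j)$ approximates $\varphi(\sM',b)$.
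\end{proof}

\begin{prop}\label{prop:descent}
Suppose $I=\{1,2\}$, $\sM_\cup$ is interpolative, and $\sM_\cap\models T$. Let $X_1$ and $X_2$ be disjoint, with $X_i$ definable in $\sM_i$ and approximated by the $L_\cap$-formula $\theta_i$. Then some $\sM_\cap$-definable set, of complexity bounded in terms of $\theta_1$ and $\theta_2$, contains $X_2$ and misses $X_1$.
\end{prop}

\begin{proof}
Let $A\subseteq M^z$ be as in Proposition~\ref{prop:key}, with $\theta=\theta_2(x,z)$. By \eqref{eq:honest}, there are $\sN_1\elesup\sM_1$ and $e$ with $X_1\subseteq\theta_1(\sN_\cap,e)\subseteq X_1(\sN_1)$. Then $A$ is externally defined by $\neg\exists x\,(\theta_2(x,z)\wedge\theta_1(x,e))$. By Lemma~\ref{lem:NIP}(1), it has a test of bounded length and complexity.

It suffices to show that if case (b) holds for an $(n+1)$-test of bounded complexity, then $A$ has an $n$-test of bounded complexity. Since there are no $0$-tests, repeating this step leads to case (a) after boundedly many rounds.

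So let $R_\eps$ and $Y_\eps$ be as in (b). For $b=(\bar d_\eps)_\eps$ in $B=\prod_{\eps\in2^n}Y_\eps$, put
\[G_b=M^z\setminus\bigcup_{\eps\in 2^n} R_\eps(\bar d_\eps).\]
The family $(G_b)_{b\in B}$ is definable and has the finite intersection property. The sets $G_b$ have bounded complexity, although $B$ need not. Let $k$ and $l$ be given by Fact~\ref{fact:top}(4) for the formula defining the $G_b$.

Apply Fact~\ref{fact:top}(2) to the family of $k$-fold intersections of the $G_b$. We get finitely many definable types over $\sM_\cap$ such that any $k$ or fewer of the $G_b$ belong to one of them. Realize these types in an elementary extension and apply Fact~\ref{fact:top}(4). This gives a set $\Sigma$ of at most $l$ definable types such that each $G_b$ belongs to a member of $\Sigma$.

Call $\bar d,\bar d'\in(M^z)^n$ equivalent if
\[R_\eps(\bar d)\in s\iff R_\eps(\bar d')\in s\qquad\text{for all }\eps\in 2^n\text{ and }s\in\Sigma.\]
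There are boundedly many classes, and they have bounded complexity by Fact~\ref{fact:top}(3). Suppose one class contains a tuple $\bar d_\eps\in A^\eps$ for every $\eps$. Then $b=(\bar d_\eps)_\eps$ lies in $B$, so $G_b\in s$ for some $s\in\Sigma$. Thus $R_\eps(\bar d_\eps)\notin s$ for all $\eps$. For any one $\bar d$ in the class, it follows that no $R_\eps(\bar d)$ is in $s$. This is absurd, as these sets cover $M^z$.

So every class misses some $A^\eps$. Letting $P'_\eps$ be the union of the classes that miss $A^\eps$, we obtain an $n$-test of bounded complexity.
\end{proof}

\begin{lem}\label{lem:coheir}
Let $\sM\elesub\sN$ be $T$-models and $V\subseteq N^x$ be definable. If a type $p$ over $\sM$ adheres to $V\cap M^x$, then $\dim V\geq\dim p$.
\end{lem}

\begin{proof}
Let $V$ be defined over the tuple $c$. Extend $p\cup\{V\cap M^x\}$ to an ultrafilter on $M^x$, and let $a$ realize the associated type over $\sN$. This type contains $V$ and is finitely satisfiable in $M$. So any algebraic dependence among the entries of $c$ over $Ma$ already gives one over $M$, and $\dim(c/Ma)=\dim(c/M)$. By additivity, $\dim V\geq\dim(a/Mc)=\dim(a/M)=\dim p$.
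\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
We may assume that $I=\{1,\dots,m\}$ with $m\geq2$ and that $T^*_+$ exists. We take as axioms $T_\cup\cup T^*_+$, the scheme $(*)$ of Section~\ref{sec:pseudo} with pseudo-denseness in the sense of $T_\cap$, and the following scheme:
\begin{itemize}
\item[$(**)$] If $X_i$ is an instance of the external $L_i$-formula $\varphi_i$ for each $i$, and $\bigcap_iX_i=\emptyset$, then an $L_\cap$-definable set of bounded complexity contains $X_2\cap\dots\cap X_m$ and misses $X_1$.
\end{itemize}
The bound in $(**)$ is the one supplied for $\varphi_1,\dots,\varphi_m$ by Lemma~\ref{lem:external} and Proposition~\ref{prop:descent}. By Lemma~\ref{lem:two}(1), $(**)$ holds in interpolative models. So does $(*)$, as before, and it is first-order by Fact~\ref{fact:top}(1).

Conversely, let $\sM_\cup$ satisfy the axioms. Suppose the $\sM_i$-definable sets $X_i$ are not separated, and let $p$ be a type over $\sM_\cap$ adhering to all of them. Take $Z\in p$ of least dimension, and put
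\[C_i=Z\cap\cl(X_i\cap Z)\qquad\text{and}\qquad C=\bigcap_iC_i.\]
For $Y\in p$, the sets $C_i\cap Y$ are instances of external formulas. They are not separated, since $p$ adheres to them. By $(**)$ and Lemma~\ref{lem:two}(2), they have a common point. Hence $p$ adheres to $C$.

By Lemma~\ref{lem:external} and \eqref{eq:honest}, there are $\sN_\cup\elesup\sM_\cup$ and an $\sN_\cap$-definable $V$ with $C\subseteq V\subseteq C(\sN_\cup)$. By Lemma~\ref{lem:coheir}, $\dim V=\dim Z$. An $\sN_\cap$-definable subset of $V$ of this dimension has nonempty interior in $Z(\sN_\cap)$ and lies in the closure of $(X_i\cap Z)(\sN_\cup)$. It therefore meets $X_i(\sN_\cup)$. So each $X_i(\sN_\cup)$ is pseudo-dense in $V$. By $(*)$, the $X_i$ have a common point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
In view of Theorem~\ref{thm:top}, we need only show that (1) implies (2). Let $\sM'\models T'$ have archimedean reduct $\sM$. For $c\in M^x$ and nonzero $t\in M$, let $B(c,t)$ be the set of $a$ with $|a_j-c_j|<|t|$ for all $j$. Fix an $L'$-formula $\varphi(x,y)$, and put $C_b=\cl(\varphi(\sM',b))$. For nonzero $r,t\in M$, consider
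\[X_1=C_b\cap B(0,r)\qquad\text{and}\qquad X_2=\{a\in M^x:B(a,t)\cap C_b=\emptyset\}.\]
Since $\sM$ is archimedean, $X_1$ is covered by finitely many balls $B(c,t)$ with $c\in X_1$. Their union misses $X_2$, so $X_1$ and $X_2$ are separated.

Interpret both copies of $T'$ as $\sM'$, and let $\Theta$ be given by Lemma~\ref{lem:necessary} for the formulas defining $X_1$ and $X_2$. Let $F\subseteq M^x$ be finite. As $C_b$ is closed, we can choose $r$ and $t$ with $F\subseteq X_1\cup X_2$. So some instance of a formula in $\Theta$ agrees with $C_b$ on $F$. Its parameters lie in an elementary extension of $\sM$, but since $F$ is finite they can be found in $M$.

For each size of $F$, this conclusion is an $L'$-sentence. As $T'$ is complete, it holds in every $T'$-model. Fix such a model and $b$. Since $\Theta$ is finite, one of its members works for all finite $F$. By compactness, that formula externally defines $C_b$.
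\end{proof}

\section{Counterexamples}\label{sec:counter}

\noindent We close by showing that the remaining hypotheses cannot simply be removed.

\begin{example}[Some form of pseudo-closure is needed]
The theory of $(\mathbb{R};+,\times,\exp)$ defines pseudo-denseness over $\RCF$ by Fact~\ref{fact:top}(1). Externally definable sets in the real field are semialgebraic~\cite{MS}, and the graph of $\exp$ is closed and not semialgebraic. By Theorem~\ref{thm:optimal}, two copies of this theory have no fusion over $\RCF$.
\end{example}

\begin{example}[The rank must not depend on the model]
Let $T$ be the theory of a dense linear order without endpoints with nonempty initial segments $P_0\subsetneq P_1\subsetneq\cdots$, none of which has a supremum. This theory is complete and NIP. Let $T'$ say in addition that a new predicate $C$ is an initial segment. By Lemma~\ref{lem:NIP}, every completion of $T'$ has finite rank over $T$.

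Interpret two copies $C_1,C_2$ of $C$ as $P_n$. In any $\sqsubseteq$-extension, the only set that contains $C_1$ and misses the complement of $C_2$ is $P_n$. By quantifier elimination, $P_n$ is not definable from the order and the other predicates. So no finite $\Theta$ is as in Lemma~\ref{lem:necessary}, and two copies of $T'$ have no fusion. This also shows that Theorem~\ref{thm:top} does not extend to all NIP ordered bases.
\end{example}

\begin{example}[The archimedean model is needed]\label{ex:residue}
Let $R$ be the theory of models of $\RCVF$ with a predicate $P$ for a union of residue classes. Let $R_m$ be the union of $m$ copies of $R$ over $\RCF$. We first check that $R_m$ has a model companion.

The theory $\RCVF$ is complete and model-complete~\cite{CD}. By Corollary~\ref{cor:NIP}, the union of $m$ copies of it has a model companion. Add the $m$ residue fields to this companion as new sorts. By Shelah's theorem, each definable subset of a sort is a finite union of convex sets. As the sorts are densely ordered, $\exists^\infty$ is eliminated. Winkler's theorem \cite{Win}, in the form of \cite[Theorem 1.7]{KTW}, says that the union of two model-complete theories in disjoint languages on finitely many infinite sorts has a model companion if both eliminate $\exists^\infty$. Apply it with the theory of an infinite and co-infinite predicate on each residue sort. Returning to one sort by \cite[Corollary 2.16]{KTW}, we get a model companion $R_m^*$ of $R_m$.

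By model-completeness of $\RCF$ and Robinson's joint consistency theorem, each model of $R_m$ embeds in a model of $m$ copies of $R_1^*$. So $R^*_m$ is the fusion of these copies. It follows that any number of copies of a completion $T'$ of $R^*_1$ have a fusion over $\RCF$. However, by existential closedness the image of $P$ in the residue field is dense and co-dense. Thus $P$ is a closed set with infinitely many convex components, and it is not externally definable in the field.
\end{example}

\begin{example}[Self-fusion is not enough in general]
Let $T_\cap$ be the theory of disjoint infinite unary predicates $P_0,P_1,\dots$. Let $T_1$ say that a new predicate $Q$ is infinite and misses every $P_n$. Let $T_2$ say of a new predicate $Q'$ that, for each $n$, either $P_n\cap Q'$ and $P_n\setminus Q'$ are both infinite, or $Q'\subseteq P_0\cup\dots\cup P_{n-1}$.

Take copies of just one of these theories, with new predicates $Q_i$. Let $D$ range over the sets $P_n$ and the complements of the sets $P_0\cup\dots\cup P_{n-1}$. Consider the axioms saying that a finite intersection $D\cap\bigcap_iQ_i^{\eps_i}$ is infinite whenever each $D\cap Q_i^{\eps_i}$ is nonempty. These hold in interpolative models, because one non-algebraic type adheres to all the sets $D\cap Q_i^{\eps_i}$. For copies of $T_1$ with $D$ a complement, it is the type omitting every $P_k$. In the other cases it is the generic type of $P_n$. Conversely, suppose $\sM_\cup$ satisfies the axioms and $\sM_\cup\sqsubseteq\sN_\cup$. Each such intersection is then infinite in both structures or empty in both. As the language is unary, $\sM_\cup\elesub\sN_\cup$, so $\sM_\cup$ is interpolative by Fact~\ref{fact:basic}(1). Thus any number of copies of $T_1$, or of $T_2$, have a fusion.

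But $T_1$ and $T_2$ have none. Let $Q'$ meet $P_n$ and miss $P_{n+1}$, so that $Q$ and $Q'$ are separated. A superset of $Q$ defined by an $L_\cap$-formula not mentioning $P_n$ contains all but finitely many points of $P_n$, and so meets $Q'$. As $n$ is arbitrary, Lemma~\ref{lem:necessary} applies. Hence over this $\aleph_0$-stable base there is no weakest sufficient condition on the individual theories.
\end{example}

\noindent Example~\ref{ex:residue} shows that Theorem~\ref{thm:top} does not capture every expansion of $\RCF$ that fuses with itself. It does not contradict the last assertion of Theorem~\ref{thm:optimal}, and we do not know whether that assertion needs archimedean models.

\begin{question}
Let $T_\cap$ be o-minimal, and suppose that for each $i$ any number of copies of $T_i$ have a fusion over $T_\cap$. Does $T^*_\cup$ exist?
\end{question}

\end{document}
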